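\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\SW}{SW^{\infty}_{\alpha}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\title{\textsc{\textbf{Invariant distributions of generic quasiperiodic cocycles in
$\T^{d}\times SU(2)$: a short proof}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
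We give a short, self-contained proof of a theorem of N.~Karaliolios: over a
Diophantine rotation of $\T^{d}$, a generic smooth $SU(2)$-cocycle close to the
constants is Distributionally Uniquely Ergodic (DUE). One explicit perturbation of
a constant cocycle turns a given trigonometric polynomial, with values in a
non-trivial irreducible representation, into an exact coboundary. By Baire's
theorem, DUE is then generic in the closure of the reducible cocycles. This argument
uses no estimates and works over every minimal rotation.

K.A.M. theory serves only to show that this closure contains a neighborhood of the
constants, a classical fact of which we include a brief proof. We also recover
Karaliolios' results on the failure of cohomological stability and on reducibility
in finite regularity.

\textbf{Key words}: Invariant distributions, Cohomological equation, Quasiperiodic
cocycles, $SU(2)$

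\textbf{Mathematics Subject Classification}: 37C55
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The setting}

Let $f$ be a smooth diffeomorphism of a compact manifold $M$, preserving a smooth
probability measure $\mu$. A function $\varphi\in C^{\infty}(M)$ is a
\textit{coboundary} when the cohomological equation
\begin{equation*}
\psi\circ f-\psi=\varphi
\end{equation*}
has a solution $\psi\in C^{\infty}(M)$. Each $f$-invariant distribution is an
obstruction to solving it. One calls $f$ \textit{Distributionally Uniquely Ergodic}
(DUE) if the multiples of $\mu$ are its only invariant distributions, and
\textit{cohomologically stable} if its coboundaries form a closed space. A.~Katok
conjectured that only Diophantine rotations of tori, up to conjugacy, have both
properties (see \cite{Hur85}).

The first DUE diffeomorphisms of manifolds other than tori were found by A.~Avila,
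B.~Fayad and A.~Kocsard \cite{AFK15}. Their examples include \textit{quasiperiodic
cocycles}
\begin{equation*}
f_{A}(x,g)=(x+\alpha,A(x)g),\qquad (x,g)\in\T^{d}\times SU(2),
\end{equation*}
with $d=1$, and their construction moves the frequency $\alpha$ through rational
values. In this article $\alpha$ is fixed, and we identify the space
$\SW=\SW(\T^{d},SU(2))$ of cocycles with the space of smooth maps
$A:\T^{d}\to SU(2)$. We write $\RR$ for the \textit{reducible} cocycles, which are
smoothly conjugate to a constant, and $\AR$ for the \textit{almost reducible} ones,
which can be conjugated arbitrarily close to the constants (see
\S\ref{sec cocycles}).

When $\alpha$ is Diophantine, the K.A.M. theory of H.~Eliasson and R.~Krikorian
(\cite{Eli92}, \cite{Kri99}, \cite{Eli02}, see also \cite{Kar16}) provides an open
neighborhood $\WW\subset\AR$ of the constants in which reducible cocycles are dense.
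Eliasson \cite{Eli02} showed that unique ergodicity is generic in this regime.
N.~Karaliolios \cite{Kar14} proved that DUE is generic in $\WW$ as well, and this is
the theorem that we prove again.

The proof in \cite{Kar14} follows one cocycle through infinitely many K.A.M. steps.
The cocycle is put in a normal form, and the angles between its successive constants
are required to approach the zeros of Legendre polynomials at a superpolynomial rate.
The cohomological equation is solved approximately at each step, and errors and
obstructions are estimated through a divergent sequence of coordinate changes. The
condition on the angles is finally shown to be generic. We know of no other proof;
the sequel \cite{Kar17} quotes the result.

\subsection{Statement of the results}

The main theorem is the following one. Its last assertion is
\cite[Theorem~1.3]{Kar14}, whatever smallness constants are used to define $\WW$.

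\begin{thm}\label{thm DUE}
Let $d\geq1$ and $\alpha\in DC(\gamma,\tau)\subset\T^{d}$. Then $\AR$ is open in
$\SW$, and its DUE elements form a dense $G_{\delta}$ subset of it. In particular,
DUE holds in a dense $G_{\delta}$ subset of $\WW$.
\end{thm}

We deduce it from a statement with no Diophantine or smallness hypothesis.

\begin{thm}\label{thm closure}
Let $\alpha\in\T^{d}$ be minimal. Then the DUE cocycles in $\overline{\RR}$, the
$C^{\infty}$ closure of $\RR$, form a dense $G_{\delta}$ subset of $\overline{\RR}$.
\end{thm}

The proof of theorem \ref{thm closure} occupies \S\ref{sec main}, and uses only the
two elementary lemmas \ref{lem zero} and \ref{lem criterion}. Its ingredients have the
following origins. The Baire scheme is that of \cite[\S3]{AFK15}, in the tradition of
\cite{AK70} and \cite{FH77}. Tilting the axis of a resonant constant is the mechanism
of \cite{Eli02}, and choosing the tilt at a zero of a Legendre polynomial is the idea
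of \cite[\S\S6--7]{Kar14}. What we add is the observation that a \emph{single} tilt
solves the equation \emph{exactly}, over a cocycle that is still reducible. The normal
form, the condition on the angles and all estimates on approximate solutions then
become unnecessary.

To pass to theorem \ref{thm DUE}, one needs to know that $\AR$ is open and contained
in $\overline{\RR}$. This follows from the classical local theory, which is also the
starting point of \cite{Kar14}. We prove it in full in \S\ref{sec KAM}, so that the
main theorem depends on textbook results only. A reader who knows the local theory
can skip that section.

The global result for one frequency follows at once.

\begin{cor}
For almost every $\alpha\in\T$, DUE is generic in $\SW(\T,SU(2))$.
\end{cor}
\begin{proof}
Krikorian \cite{Kri01} proved that $\overline{\RR}=\SW(\T,SU(2))$ for almost every
$\alpha$. Apply theorem \ref{thm closure}.
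\end{proof}

Two companion results, \cite[Proposition~1.6 and Theorem~1.1]{Kar14}, can also be
obtained without the normal form. We prove them in \S\ref{sec props}. The first one
shows that $\AR$ contains no counterexample to Katok's conjecture.

\begin{prop}\label{prop stable}
Let $\alpha\in DC(\gamma,\tau)$ and $A\in\AR$. If $A$ is cohomologically stable, then
it is reducible. If $A$ is DUE, then its coboundaries are meagre among the smooth
functions of zero average.
\end{prop}

\begin{prop}\label{prop Sobolev}
Let $\alpha$ be minimal and $0\leq\sigma<\infty$. A dense subset of $\overline{\RR}$
consists of cocycles that are conjugate to a constant by a map of Sobolev class
$H^{\sigma}$, and by no map of class $H^{s}$ with $s>\sigma$.
\end{prop}

\section{Preliminaries from algebra and arithmetics}

\subsection{The group $SU(2)$}

We put $G=SU(2)$, $\g=su(2)$ and
\begin{equation*}
E(t)=\begin{pmatrix}e^{2i\pi t}&0\\0&e^{-2i\pi t}\end{pmatrix},\qquad t\in\R .
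\end{equation*}
Each element of $G$ is conjugate in $G$ to some $E(t)$. The non-trivial irreducible
unitary representations $\rho=\rho_{m}$ of $G$ are indexed by $m\geq1$. The space
$V_{m}$ of $\rho$ has an orthonormal basis $(\xi_{j})$ such that
\begin{equation*}
\rho(E(t))\xi_{j}=e^{2i\pi jt}\xi_{j},\qquad j=-m,-m+2,\dots,m .
\end{equation*}
Thus $P=\int_{0}^{1}\rho(E(t))\,dt$ is the orthogonal projection on $\C\xi_{0}$ if $m$
is even, and $P=0$ if $m$ is odd. The next lemma replaces the computation with
Legendre polynomials in \cite[Lemma~2.2]{Kar14}.

\begin{lem}\label{lem zero}
For each $m\geq1$ there exists $S\in G$ such that $P\rho(S)P=0$.
\end{lem}
\begin{proof}
We may assume that $m$ is even. We need a zero of the continuous function
\begin{equation*}
g\mapsto\langle\rho(g)\xi_{0},\xi_{0}\rangle=\tr(\rho(g)P)
=\int_{0}^{1}\tr\rho(gE(t))\,dt .
\end{equation*}
This function is real, since the characters of $G$ are real. It has zero average,
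since $\rho$ fixes no non-zero vector. As $G$ is connected, it vanishes somewhere.
\end{proof}

\subsection{Functional spaces and arithmetics}

Matrices carry the operator norm, and $|k|=\max|k_{i}|$ for $k\in\Z^{d}$. For a map
$F$ on $\T^{d}$, we write $\|F\|_{s}$ for its $C^{s}$ norm and $\hat F(k)$ for its
Fourier coefficients. Its \textit{spectrum} is $\{k:\hat F(k)\neq0\}$. Spaces of smooth
maps carry the $C^{\infty}$ topology, which is separable and completely metrizable.

A vector $\alpha\in\T^{d}$ is \textit{minimal} if $k\cdot\alpha\notin\Z$ for all
$k\in\Z^{d}\setminus\{0\}$. It is \textit{Diophantine}, of class $DC(\gamma,\tau)$, if
for these $k$
\begin{equation*}
|k\cdot\alpha|_{\Z}\geq\gamma^{-1}|k|^{-\tau},
\end{equation*}
where $|\cdot|_{\Z}$ is the distance to $\Z$. We fix a lift of $\alpha$ to $\R^{d}$, and
we assume throughout that $\alpha$ is minimal.

\section{Cocycles and invariant distributions}\label{sec cocycles}

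\subsection{Conjugation}

For a smooth map $B:\T^{d}\to G$, the change of variables $(x,g)\mapsto(x,B(x)g)$ turns
the cocycle $A$ into
\begin{equation*}
\Conj_{B}A=B(\cdot+\alpha)\,A(\cdot)\,B(\cdot)^{-1}.
\end{equation*}
This is an action of $C^{\infty}(\T^{d},G)$ by homeomorphisms of $\SW$. The set $\RR$
consists of the cocycles $\Conj_{B}E(a)$, $a\in\R$. A cocycle $A$ is in $\AR$ if there
are smooth $B_{n}$ such that $\Conj_{B_{n}}A=C_{n}e^{F_{n}}$, with $C_{n}\in G$ and
$F_{n}\to0$ in $C^{\infty}(\T^{d},\g)$.

\subsection{A criterion for DUE}

Let $M=\T^{d}\times G$, with its Haar measure $\mu$. Given $m\geq1$, define an operator
on $C^{\infty}(\T^{d},V_{m})$ by
\begin{equation*}
L_{A}v(x)=\rho(A(x))^{-1}v(x+\alpha)-v(x).
\end{equation*}
Directly from the definitions,
\begin{equation}\label{eq equiv}
L_{\Conj_{B}A}\big(\rho(B)v\big)=\rho(B)\,L_{A}v .
\end{equation}
For $w\in V_{m}$, put $\varphi_{v,w}(x,g)=\langle v(x),\rho(g)w\rangle$. Since $\rho$ is
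unitary,
\begin{equation}\label{eq cobound}
\varphi_{v,w}\circ f_{A}-\varphi_{v,w}=\varphi_{L_{A}v,w}.
\end{equation}

\begin{lem}\label{lem criterion}
The DUE cocycles form a $G_{\delta}$ subset of $\SW$. If $L_{A}$ has dense range for
every $m\geq1$, then $A$ is DUE.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem, $A$ is DUE if and only if its coboundaries are dense among
the smooth functions of zero average, that is, meet every member of a countable base of
non-empty open sets. Each of these conditions is open, because
$A\mapsto\psi\circ f_{A}-\psi$ is continuous for fixed $\psi$.

Suppose that the ranges are dense. By \eqref{eq cobound} and continuity, an invariant
distribution vanishes on all the functions $\varphi_{u,w}$. It also vanishes on
$e^{2i\pi k\cdot x}$ for $k\neq0$, since $e^{2i\pi k\cdot\alpha}\neq1$. By the
Peter--Weyl theorem, these functions and the constants span a dense subspace of
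$C^{\infty}(M)$. So the distribution is a multiple of $\mu$.
\end{proof}

\section{Review of almost reducibility}\label{sec KAM}

In this section $\alpha\in DC(\gamma,\tau)$. Constants $c$ depend only on
$d,\gamma,\tau$, and constants $c_{s}$ depend also on the integer $s\geq0$. We prove the
local theorem of Eliasson and Krikorian in the following form.

\begin{thm}\label{thm AR}
The set $\AR$ is open. For each $A\in\AR$ one can write
$\Conj_{B_{n}}A=C_{n}e^{F_{n}}$, with $C_{n}\in G$ diagonal and
\begin{equation}\label{eq rate}
\|B_{n}\|_{s}^{2}\,\|F_{n}\|_{s}\to0\quad\text{for every }s .
\end{equation}
In particular, $\AR\subset\overline{\RR}$.
\end{thm}

The method is Eliasson's removal of resonances, with the conjugation written in the
periodic form used in \cite[\S5.6]{Kar14}. To shorten the bookkeeping we use weighted
Fourier norms and truncations that grow only geometrically, in the spirit of
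\cite{Rus10}, \cite{Pos11} and \cite{CM12}.

\subsection{Weighted norms}

For a smooth matrix-valued map $F$ and $N\geq1$, let
\begin{equation*}
|F|_{s,N}=\sum_{k\in\Z^{d}}\Big(1+\frac{|k|}{N}\Big)^{s}\|\hat F(k)\|,
\qquad |F|_{0}=\sum_{k\in\Z^{d}}\|\hat F(k)\| .
\end{equation*}
These norms are submultiplicative and invariant under $F\mapsto F^{*}$. They increase
with $s$, decrease with $N$, and satisfy $\|F\|_{s}\leq(2\pi N)^{s}|F|_{s,N}$. Comparing
the weights gives
\begin{align}
|F|_{s,N}&\leq2^{s}|F|_{0}&&\text{if the spectrum of $F$ lies in }\{|k|\leq N\},
\label{eq low}\\
|F|_{s,16N}&\leq8^{-s}|F|_{s,N}&&\text{if it lies in }\{|k|>16N\}.\label{eq high}
\end{align}

\begin{lem}\label{lem log}
Let $X_{1},\dots,X_{4}\in C^{\infty}(\T^{d},\g)$, and let $\eta=\max|X_{i}|_{0}$ be less
than a suitable absolute constant. Then
$e^{X_{1}}\cdots e^{X_{4}}=e^{X_{1}+\dots+X_{4}+Q}$, where $Q\in C^{\infty}(\T^{d},\g)$ and
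$|Q|_{s,N}\leq c_{s}\,\eta\max|X_{i}|_{s,N}$ for all $s,N$.
\end{lem}
\begin{proof}
Take for $Q$ the terms of degree $r\geq2$ in the power series
$\log(e^{X_{1}}\cdots e^{X_{4}})$. This series is majorized by $-\log(2-e^{4t})$, so the
moduli of its coefficients of degree $r$ have sum at most $c^{r}$. Since
\begin{equation*}
1+|k_{1}+\dots+k_{r}|/N\leq r\max_{i}(1+|k_{i}|/N),
\end{equation*}
each monomial of degree $r$ has norm at most $r^{s+1}\eta^{r-1}\max|X_{i}|_{s,N}$. Take
$\eta\leq1/(2c)$ and sum over $r$.
\end{proof}

\subsection{Local conjugation}

\begin{lem}\label{lem step}
There exists $\delta_{0}=\delta_{0}(d,\gamma,\tau)>0$ with the following property. Let
$N\geq1$, let $C\in G$ be diagonal, and let $F\in C^{\infty}(\T^{d},\g)$ satisfy
$N^{2\tau}|F|_{0}\leq\delta_{0}$. Then there are smooth maps $K:\T^{d}\to G$,
$F':\T^{d}\to\g$ and a diagonal $C'\in G$ such that $\Conj_{K}(Ce^{F})=C'e^{F'}$ and, for
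all $s$,
\begin{equation*}
|K|_{s,16N}\leq c_{s},\qquad
|F'|_{s,16N}\leq\big(9\cdot2^{-s}+c_{s}N^{2\tau}|F|_{0}\big)|F|_{s,N}.
\end{equation*}
\end{lem}
\begin{proof}
Write $N'=16N$, $C=E(a)$ and
$F=\left(\begin{smallmatrix}ip&z\\-\bar z&-ip\end{smallmatrix}\right)$. The operator
$Y\mapsto Y-C^{-1}Y(\cdot+\alpha)C$ multiplies the $k$-th Fourier coefficients of the
entries $p$ and $z$ by
\begin{equation*}
1-e^{2i\pi k\cdot\alpha}\qquad\text{and}\qquad1-e^{2i\pi(k\cdot\alpha-2a)}
\end{equation*}
respectively. Let $k=q$ minimize $|k\cdot\alpha-2a|_{\Z}$ over $|k|\leq N'$. Every other
$k$ in this range satisfies
\begin{equation*}
2|k\cdot\alpha-2a|_{\Z}\geq|(k-q)\cdot\alpha|_{\Z}\geq\gamma^{-1}(2N')^{-\tau}.
\end{equation*}
Split $F=Z+T+R$ into three $\g$-valued maps: $Z$ carries the modes $\hat p(0)$ and
$\hat z(q)$, $T$ the other modes with $|k|\leq N'$, and $R$ the modes with $|k|>N'$. We
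can then solve
\begin{equation*}
Y-C^{-1}Y(\cdot+\alpha)C=T
\end{equation*}
for a $\g$-valued $Y$ with spectrum in $\{|k|\leq N'\}$. For every $s$, the norms
$|\cdot|_{s,N'}$ of $Z$, $T$ and $Y$ are at most $cN^{\tau}|F|_{s,N}$. If $\delta_{0}$ is
small, lemma \ref{lem log} applies to the product $e^{-Z}e^{Y-T}e^{F}e^{-Y}$ and gives
\begin{equation}\label{eq first}
\begin{gathered}
\Conj_{e^{Y}}(Ce^{F})=Ce^{Y-T}e^{F}e^{-Y}=Ce^{Z}e^{R+Q},\\
|Q|_{s,N'}\leq c_{s}N^{2\tau}|F|_{0}|F|_{s,N}.
\end{gathered}
\end{equation}

We now reduce $Ce^{Z}$ exactly. For $x\in\R^{d}$ let $J(x)=E(q\cdot x/2)$, so that
$Z(x)=J(x)Z(0)J(x)^{-1}$. Choose $D\in G$ such that
$\Lambda=DJ(\alpha)^{-1}Ce^{Z(0)}D^{-1}$ is diagonal, and put $B=JDJ^{-1}$. The matrix
$B(x)$ is $D$ with its off-diagonal entries multiplied by $e^{\pm2i\pi q\cdot x}$. Hence
$B$ is $\Z^{d}$-periodic, and $|B^{\pm1}|_{s,N'}\leq3\cdot2^{s}$ by \eqref{eq low}. Since
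diagonal matrices commute,
\begin{equation*}
B(x+\alpha)Ce^{Z(x)}B(x)^{-1}=J(x+\alpha)\Lambda J(x)^{-1}=J(\alpha)\Lambda .
\end{equation*}
So we take $K=Be^{Y}$, $C'=J(\alpha)\Lambda$ and $F'=B(R+Q)B^{-1}$. The bound on $F'$
follows from \eqref{eq high} and \eqref{eq first}. The bound on $K$ follows from
$|e^{Y}|_{s,N'}\leq\exp(2^{s}|Y|_{0})\leq c_{s}$.
\end{proof}

\subsection{Iteration and convergence}

\begin{proof}[Proof of theorem \ref{thm AR}]
Fix $s_{1}$, and then $\delta\in(0,\min(\delta_{0},1))$, so that $9\cdot2^{-s_{1}}$ and
$c_{s_{1}}\delta$ are both at most $16^{-2\tau}/4$. Consider the open set
\begin{equation*}
\VV=\{Ce^{F}:C\in G,\ |F|_{s_{1},1}<\delta\}\subset\SW ,
\end{equation*}
and let $A=C_{0}e^{F_{0}}\in\VV$. After a constant conjugation, $C_{0}$ is diagonal. Apply
lemma \ref{lem step} repeatedly with $N_{n}=16^{n}$, obtaining
$\Conj_{K_{n}}(C_{n}e^{F_{n}})=C_{n+1}e^{F_{n+1}}$. The numbers
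$\varepsilon_{n,s}=|F_{n}|_{s,N_{n}}$ increase with $s$ and satisfy
\begin{equation}\label{eq rec}
\varepsilon_{n+1,s}\leq
\big(9\cdot2^{-s}+c_{s}N_{n}^{2\tau}\varepsilon_{n,0}\big)\varepsilon_{n,s}.
\end{equation}
By induction, $N_{n}^{2\tau}\varepsilon_{n,s_{1}}\leq2^{-n}\delta$. So the lemma applies at
every step, and $N_{n}^{2\tau}\varepsilon_{n,0}\to0$.

For each $s$, \eqref{eq rec} now gives
$\varepsilon_{n+1,s}\leq10\cdot2^{-s}\varepsilon_{n,s}$ for large $n$. Since
$\varepsilon_{n,s}\leq\varepsilon_{n,s'}$ for all $s'\geq s$, the sequence
$\varepsilon_{n,s}$ decays faster than every geometric sequence, and so does
$\|F_{n}\|_{s}\leq(2\pi16^{n})^{s}\varepsilon_{n,s}$. On the other hand,
$B_{n}=K_{n-1}\cdots K_{0}$ satisfies $\|B_{n}\|_{s}\leq(2\pi16^{n})^{s}c_{s}^{n}$. This
proves \eqref{eq rate} for $A\in\VV$, and hence for every cocycle conjugate to an element
of $\VV$.

Such cocycles are therefore almost reducible. Conversely, an almost reducible cocycle
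has a conjugate in $\VV$ by definition. Thus $\AR=\bigcup_{B}\Conj_{B}\VV$, which is open.
Finally, \eqref{eq rate} gives
\begin{equation*}
A-\Conj_{B_{n}^{-1}}C_{n}=B_{n}(\cdot+\alpha)^{-1}C_{n}(e^{F_{n}}-\Id)B_{n}\to0
\end{equation*}
in $C^{\infty}$, so that $A\in\overline{\RR}$.
\end{proof}

\section{DUE in $\SW(\T^{d},SU(2))$}\label{sec main}

\subsection{The main idea}

Over a typical constant cocycle, a $V_{m}$-valued trigonometric polynomial meets at most
one obstruction: its mean must be orthogonal to a line, determined by the axis of the
constant. The resonant constant $E(q\cdot\alpha)$ is conjugate to $\Id$, and near $\Id$
every axis is available. For large $q$, this conjugation sends the mean of a given
polynomial into the range of $P$. Lemma \ref{lem zero} then provides an axis for which
the obstruction vanishes.

\subsection{The basic lemmas}

Here $\alpha$ is only assumed minimal, and $m\geq1$ is fixed.

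\begin{lem}\label{lem main}
Let $u:\T^{d}\to V_{m}$ be a trigonometric polynomial and $a\in\R$. Then $E(a)$ is a
$C^{\infty}$ limit of reducible cocycles $A$ such that $u\in\Ran L_{A}$.
\end{lem}
\begin{proof}
Write $u(x)=\sum_{|k|\leq N}\sum_{j}u_{k,j}\,e^{2i\pi k\cdot x}\xi_{j}$. The numbers
$q\cdot\alpha$ with $q\in\Z^{d}$ and $|q|>N$ are dense modulo $1$, so we may assume that
$a=q\cdot\alpha$ for such a $q$. With $S$ as in lemma \ref{lem zero}, put
\begin{equation*}
B(x)=E(q\cdot x),\qquad C_{t}=S^{-1}E(t)S,\qquad A_{t}=\Conj_{B}C_{t}.
\end{equation*}
The cocycles $A_{t}$ are reducible, and $A_{t}\to\Conj_{B}\Id=E(a)$ as $t\to0$. We show
that $u\in\Ran L_{A_{t}}$ for all but countably many $t$. By \eqref{eq equiv}, this means
that the range of $L_{C_{t}}$ contains
\begin{equation*}
\tilde u(x)=\rho(B(x))^{-1}u(x)
=\sum_{|k|\leq N}\sum_{j}u_{k,j}\,e^{2i\pi(k-jq)\cdot x}\xi_{j}.
\end{equation*}
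Since $|q|>N$, a term of this sum can have frequency zero only if $j=0$. Hence
$\int\tilde u\in\Ran P$, and the choice of $S$ gives
\begin{equation}\label{eq obstruction}
P\rho(S)\int_{\T^{d}}\tilde u=0 .
\end{equation}
Like every trigonometric polynomial, $\tilde u$ is a finite linear combination of the maps
$e^{2i\pi k\cdot x}\rho(S)^{-1}\xi_{j}$. By \eqref{eq obstruction}, the index
$(k,j)=(0,0)$ does not occur in this combination. These maps are eigenvectors of
$L_{C_{t}}$, with eigenvalues
\begin{equation*}
e^{2i\pi(k\cdot\alpha-jt)}-1 .
\end{equation*}
As $\alpha$ is minimal, for $t$ outside a countable set all the eigenvalues with
$(k,j)\neq(0,0)$ are non-zero. For these $t$ we get $\tilde u\in\Ran L_{C_{t}}$.
\end{proof}

\begin{lem}\label{lem dense}
For every non-empty open set $O\subset C^{\infty}(\T^{d},V_{m})$, the set
\begin{equation*}
\UU(O)=\{A\in\overline{\RR}:\Ran L_{A}\cap O\neq\emptyset\}
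\end{equation*}
is open and dense in $\overline{\RR}$.
\end{lem}
\begin{proof}
It is open because $A\mapsto L_{A}v$ is continuous for each $v$. For density, it is enough
to approximate a reducible cocycle $A=\Conj_{B}E(a)$. The open set $\rho(B)^{-1}O$
contains a trigonometric polynomial $u$. Lemma \ref{lem main} gives reducible cocycles
$A_{n}\to E(a)$ with $u\in\Ran L_{A_{n}}$. The reducible cocycles $\Conj_{B}A_{n}$ tend to
$A$, and they belong to $\UU(O)$ by \eqref{eq equiv}, since $\rho(B)u\in O$.
\end{proof}

\subsection{Proof of theorems \ref{thm DUE} and \ref{thm closure}}

\begin{proof}[Proof of theorem \ref{thm closure}]
Intersect the sets $\UU(O)$ over all $m\geq1$ and all $O$ in a countable base of non-empty
open subsets of $C^{\infty}(\T^{d},V_{m})$. By Baire's theorem, the intersection is dense
in $\overline{\RR}$. For a cocycle $A$ in it, $L_{A}$ has dense range for every $m\geq1$.
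Lemma \ref{lem criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm DUE}]
By theorem \ref{thm AR}, the set $\AR$ is open and contained in $\overline{\RR}$. A dense
$G_{\delta}$ subset of $\overline{\RR}$ meets each open subset, in particular $\AR$ and
$\WW$, in a dense $G_{\delta}$ subset.
\end{proof}

\section{Proof of propositions \ref{prop stable} and \ref{prop Sobolev}}\label{sec props}

The first proof applies the usual open mapping argument to almost invariant sections.
That fast approximation by reducible cocycles obstructs the stability of a DUE cocycle is
the theme of \cite[\S8]{Kar14} and \cite{Kar17}.

\begin{proof}[Proof of proposition \ref{prop stable}]
Let $A$ be cohomologically stable. We use the adjoint representation
$V_{2}=\g\otimes\C$, for which $L_{A}v=A^{-1}v(\cdot+\alpha)A-v$. Fix a unit vector
$w\in V_{2}$ and put
\begin{equation*}
\Pi\psi(x)=3\int_{G}\psi(x,g)\rho(g)w\,dg .
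\end{equation*}
Schur's orthogonality relations give $\Pi\varphi_{u,w}=u$, and invariance of the Haar
measure gives $\Pi(\psi\circ f_{A}-\psi)=L_{A}\Pi\psi$. With \eqref{eq cobound}, this shows
that $u\in\Ran L_{A}$ if and only if $\varphi_{u,w}$ is a coboundary. So $\Ran L_{A}$ is
closed.

Let $h=\mathrm{diag}(i,-i)$ and $v_{n}=B_{n}^{-1}hB_{n}$, with the notation of theorem
\ref{thm AR}. By \eqref{eq equiv} and \eqref{eq rate},
\begin{equation*}
L_{A}v_{n}=B_{n}^{-1}\big(e^{-F_{n}}he^{F_{n}}-h\big)B_{n}\to0\quad\text{in }C^{\infty}.
\end{equation*}
The open mapping theorem provides $v_{n}'\in\ker L_{A}$ with $v_{n}-v_{n}'\to0$. Taking
real parts, we may assume that $v_{n}'$ is $\g$-valued. Fix a large $n$. The map
$y=B_{n}v_{n}'B_{n}^{-1}$ is uniformly close to $h$, and satisfies
\begin{equation*}
y(\cdot+\alpha)=\tilde A\,y\,\tilde A^{-1},\qquad\tilde A=C_{n}e^{F_{n}}.
\end{equation*}
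Dividing $y(x)$ by its norm preserves both properties, so we may assume that $y$ takes
values in the unit sphere of $\g$. The map $g\mapsto g^{-1}hg$ is a submersion of $G$ onto
this sphere. A local section gives $y=K^{-1}hK$, with $K:\T^{d}\to G$ smooth and uniformly
close to $\Id$. Then $\Conj_{K}\tilde A$ commutes with $h$ and is uniformly close to
$C_{n}$, so it equals $E(\theta(\cdot))$ for a smooth $\theta:\T^{d}\to\R$. Since $\alpha$
is Diophantine, $b(\cdot+\alpha)-b=\hat\theta(0)-\theta$ has a smooth real solution, and
$E(b(\cdot))$ conjugates this cocycle to a constant. So $A$ is reducible.

A reducible cocycle is not DUE, because $f_{E(a)}$ preserves the measure
$|g_{11}|^{2}\mu$. Therefore, if $A\in\AR$ is DUE, it is not stable, and its coboundary
operator is not onto the functions of zero average. The range of a non-surjective
continuous operator between Fr\'echet spaces is meagre.
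\end{proof}

The second proof uses the conjugations of \cite[\S5.6]{Kar14}, applied directly to a
constant.

\begin{proof}[Proof of proposition \ref{prop Sobolev}]
The property is invariant under smooth conjugation, so it is enough to approximate a
constant $E(a)$. Given non-zero $q_{1},q_{2},\ldots\in\Z^{d}$, put
$\theta_{n}=2^{-n}|q_{n}|^{-\sigma}$, $B_{1}=\Id$ and
\begin{equation*}
K_{n}(x)=\begin{pmatrix}0&e^{4i\pi q_{n}\cdot x}\\-e^{-4i\pi q_{n}\cdot x}&0\end{pmatrix},
\qquad B_{n+1}=B_{n}(\cos\theta_{n}\,\Id+\sin\theta_{n}\,K_{n}).
\end{equation*}
The last factor takes values in $G$ and conjugates $E(q_{n}\cdot\alpha)$ to itself. Hence
\begin{equation*}
A_{n}:=\Conj_{B_{n}}E(q_{n}\cdot\alpha)=\Conj_{B_{n+1}}E(q_{n}\cdot\alpha).
\end{equation*}
Fix $\eta>0$ and a complete metric on $\SW$. Choose $q_{1}$ so that $A_{1}$ is $\eta$-close
to $E(a)$. As $B_{n+1}$ depends only on $q_{1},\dots,q_{n}$, we can choose inductively
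$|q_{n+1}|\geq4^{n}|q_{n}|$ so that $|(q_{n+1}-q_{n})\cdot\alpha|_{\Z}$ and the distance
from $A_{n+1}$ to $A_{n}$ are both less than $2^{-n}\eta$. Then $q_{n}\cdot\alpha$ tends to
some $a'$ modulo $1$, $B_{n}$ tends uniformly to some $B$, and $A_{n}$ tends in
$C^{\infty}$ to $A=\Conj_{B}E(a')\in\overline{\RR}$, which is $2\eta$-close to $E(a)$.

Expanding the recursion gives
\begin{equation*}
B=\lambda_{0}\Id+\sum_{n\geq1}\lambda_{n}\sin\theta_{n}\,B_{n}K_{n},
\qquad\lambda_{n}=\prod_{j>n}\cos\theta_{j}\in[1/2,1].
\end{equation*}
The maps $B_{n}K_{n}$ are $G$-valued, so they all have the same $L^{2}$ norm. Since
$2\sum_{j<n}|q_{j}|\leq|q_{n}|$, their spectra lie in the disjoint sets
$\{|q_{n}|\leq|k|\leq3|q_{n}|\}$. Therefore $B\in H^{s}$ if and only if
$\sum4^{-n}|q_{n}|^{2(s-\sigma)}<\infty$, that is, if and only if $s\leq\sigma$.

Finally, suppose that $A=\Conj_{B'}E(a'')$ with $B'$ measurable. Then $X=B^{-1}B'$
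satisfies $X(\cdot+\alpha)=E(a')XE(-a'')$. Each non-zero entry of $X$ is an eigenfunction
of the rotation, hence a multiple of a character. So $X$ is smooth, and $B'$ lies in the
same Sobolev spaces as $B$.
\end{proof}

\section{Conclusions and remarks}

The solutions given by lemma \ref{lem main} may blow up as $t\to0$. This does no harm,
since each of them only has to define some neighborhood of $A_{t}$, however small. For the
same reason, the perturbation can be chosen after the test function and after the
conjugation. This is why no estimate appears in \S\ref{sec main}.

Being an argument of category, our proof does not decide whether a given cocycle is DUE.
The criteria of \cite{Kar14} for DUE and for Sobolev reducibility, stated in terms of the
K.A.M. normal form, address such questions about an individual cocycle. We neither use nor
reprove them.

\end{document}
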